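# DIMENSIONAL REDUCTION ALONG AN ARBITRARY CURVE, TRIPLES OF FILTRATIONS AND THE EXISTENCE OF VORTICES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the existence of semistable sheaves on $X\times C$, where $X$ is a smooth complex projective variety and $C$ is a smooth projective curve of positive genus. No group action is assumed. We show that a semistable sheaf of a given numerical type exists if and only if there is a semistable object of the same type on $X$, consisting of a sheaf with three filtrations. In particular, the answer depends neither on $C$ nor on its genus. This holds for Gieseker and for slope stability, and for representations of any quiver with relations. Taking $X$ to be a point, we characterize, for all values of the parameters, the ranks and degrees for which the quiver vortex equations on $C$ can be solved. The main step is a theorem which removes the Higgs field from a semistable Higgs sheaf on a variety fibred over $C$.

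## Introduction

Dimensional reduction turns an invariant gauge-theoretic problem on $X\times\mathbb P^1$ into a problem on $X$. Álvarez-Cónsul and García-Prada [1] used it to prove a Hitchin–Kobayashi correspondence for holomorphic chains, which they later extended to quivers [2]. These results reduce the solvability of the vortex equations to an algebraic question: *for which topological types do semistable objects exist?*

For chains on a curve of genus $g$, this question was studied in [4] for triples and in [3] for arbitrary length. The authors of [3] describe the exact determination of the parameter region as a very difficult problem. Necessary inequalities were found in [7]. They were proved sufficient in [5] when consecutive parameters differ by more than $2g-2$, a condition which kills the obstructions arising in wall-crossing. We know of no general answer outside this range, or for arbitrary quivers. For sheaves in higher dimension, complete answers are known only on special varieties, such as the plane [6] and abelian surfaces [20]. For products $X\times C$, Liu [16] obtained necessary quadratic inequalities.

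We show that, as far as existence is concerned, dimensional reduction works for every curve and needs no symmetry. Fix a finite quiver $Q$ with relations. A single vertex gives ordinary sheaves, and a linear quiver gives chains. The *type* of a $Q$-sheaf on $X\times C$ consists of the Chern characters of its restriction to $X$ and of its derived direct image on $X$. A *configuration* on $X$ is essentially a $Q$-sheaf with a finite list of subobjects. Types and semistability are defined precisely in Section 1.

**Theorem A.** *Fix a polarized smooth projective variety $X$, the degree of the polarization along the curve, the stability parameters and a type. For Gieseker stability, and likewise for slope stability, the following are equivalent.*

1. *There is a semistable $Q$-sheaf of this type on $X\times C$ for some smooth projective curve $C$.*
2. *There is a semistable $Q$-sheaf of this type on $X\times C$ for every smooth projective curve $C$ of positive genus.*
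3. *There is a semistable configuration of this type on $X$.*
4. *There is a semistable configuration of this type on $X$ whose subobjects form three filtrations.*

*In (2) the Chern characters can be taken to have no component in $H^*(X)\otimes H^1(C)$.*

For $\mathbb P^1$ the corresponding criterion has two filtrations instead of three (Remark 4.3). The theorem concerns the type itself and not a multiple of it. This matters already for chains (Example 5.4).

The passage from $X$ back to $X\times C$ rests on the following result, which does not require a product.

**Theorem B.** *Let $f:Y\to C$ be a surjective morphism from a polarized smooth projective variety to a smooth curve of positive genus, and let $B$ be a vector bundle on $C$. Suppose that a $Q$-sheaf on $Y$ is semistable with respect to a $B$-Higgs field or, more generally, a $B$-connection. Then there is a $Q$-sheaf with the same Chern characters which is semistable with no additional structure.*

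We obtain the following consequences.

* On a Riemann surface of positive genus, the quiver vortex equations have a solution with given ranks and degrees if and only if one explicit matrix equation has a solution (Theorem 5.1).
* The criterion of [5] for chains holds with $2g-2$ replaced by $0$ (Corollary 5.3).
* On a product of two curves of positive genus, with $c_1$ and the polarization in the span of the fibres, Bogomolov's inequality is sufficient for the existence of slope semistable sheaves (Corollary 5.5).

These results concern non-emptiness only. The moduli spaces themselves depend on $C$, and the sheaves produced need not be stable or, when $\dim X>0$, locally free.

Several ingredients are known. Section 2 adapts Langton's argument [15] and Simpson's semistable filtration [19], extended to higher dimension in [12, 14]. We give proofs because our operators are not linear over the ground field. The degeneration in Section 4 is Pinkham's [18], and the description of equivariant sheaves by filtrations goes back to Klyachko [11]. The twisting in Section 3 is a flow of the Hitchin system [8]. The use of a vanishing map on $H^1$ against a destabilizing subsheaf was suggested by the work of Landesman and Litt on isomonodromy [13]. The new step is to differentiate along these flows, degenerate the resulting operators to a larger Higgs field, and iterate.

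Section 1 contains the definitions and Section 2 the semistable reduction. Theorems B and A are proved in Sections 3 and 4, and the applications in Section 5.

## 1. Quiver sheaves, filtrations and stability

### 1.1. Quiver sheaves

A *$Q$-sheaf* $E$ consists of a coherent sheaf $E_i$ for each vertex $i\in Q_0$ and a morphism $\phi$ for each arrow, satisfying the relations. Rank, slope and torsion-freeness refer to $\bigoplus E_i$. A *subobject* is a $Q$-subsheaf.

Let $Y$ be a polarized integral projective scheme of dimension $n\ge1$ over an algebraically closed field containing $\mathbb C$. Write $P$ for the Hilbert polynomial, and order polynomials in $m$ by their values at $m\gg0$. The *stability parameters* are polynomials $\delta_i\in\mathbb R[m]$ of degree less than $n$ and an integer $j$ with $0\le j\le n-1$.

Given a non-zero torsion-free $Q$-sheaf $E$, put
$$P^\delta(W)=\sum_i\big(P(W_i)+\delta_i\operatorname{rk}W_i\big),\qquad 
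\nu(W)=\Big[P^\delta(W)-\frac{\operatorname{rk}W}{\operatorname{rk}E}P^\delta(E)\Big]_{\ge j}$$
for any $Q$-sheaf $W$. The bracket discards the terms of degree less than $j$. The function $\nu$ is additive in exact sequences, and $\nu(E)=0$.

**Definition 1.1.** $E$ is *semistable* if $\nu(W)\le0$ for every subobject $W$. If $E$ carries a set of locally defined operators, it is *semistable with respect to them* if this holds for every invariant subobject.

The case $j=0$ is Gieseker stability, and $j=n-1$ is slope stability. We use three standard facts from [9].

* **(F1)** In a bounded family of torsion-free sheaves, the saturated subsheaves with slope bounded below form a bounded family, and so do the quotients [9, 1.7.9].
* **(F2)** Torsion-free sheaves with fixed Hilbert polynomial and with $\mu_{\max}$ bounded above form a bounded family [9, 3.3.7].
* **(F3)** Being torsion-free and semistable is open in flat families, and is unaffected by extending the algebraically closed ground field.

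Fact (F3) also holds in the presence of a Higgs field. The proof of [9, 2.3.1] applies, since invariance under the arrows and the Higgs field is a closed condition on the Quot scheme.

**Lemma 1.2.** *Let $E$ carry a possibly empty set of local $\mathcal O_Y$-linear endomorphisms. Then $\nu$ attains a maximum on invariant subobjects, and there is a largest one, $W$, at which it does. The quotient $E/W$ is torsion-free, and $\nu<0$ on its non-zero invariant subobjects.*

*Proof.* Saturation preserves invariance and does not decrease $\nu$. By (F1), $\nu$ takes only finitely many non-negative values on saturated subobjects, so the maximum exists. The identity
$$\nu(W+W')+\nu(W\cap W')=\nu(W)+\nu(W')$$
shows that a sum of maximizers is a maximizer. Hence there is a largest one. It is saturated, and the last assertion follows from additivity. ∎

### 1.2. Types and configurations

Let $X$ be a smooth projective variety, possibly a point, with an ample line bundle $\mathcal O_X(1)$. Let $s$ be a positive integer. For an integral projective curve $C$ with a smooth point $c$, polarize $X\times C$ by $\mathcal O_X(1)\boxtimes\mathcal O_C(sc)$, and let $p$ be the projection to $X$. The *type* of a $Q$-sheaf $E$ on $X\times C$ is the collection of classes
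$$w_i=\operatorname{ch}Rp_*E_i,\qquad v_i=\operatorname{ch}Rp_*(E_i(c))-w_i$$
in $H^*(X,\mathbb Q)$. The type determines the ranks, and
$$P(E_i)(m)=\int_X(w_i+sm\,v_i)\operatorname{ch}(\mathcal O_X(m))\operatorname{td}(X).\tag{1.1}$$
Thus $\nu$ is a function of types which does not involve the curve. If $C$ is smooth, then $v_i+w_i[c]$ is the component of $\operatorname{ch}(E_i)\operatorname{td}(C)$ in $H^*(X)\otimes H^{\rm even}(C)$.

**Definition 1.3.** A *configuration* $(V;U_1,\dots,U_N;e)$ on $X$ consists of a non-zero torsion-free $Q$-sheaf $V$, subobjects $U_a\subset V$ and an integer $e$. Repetitions among the $U_a$ are allowed. Its *type* is
$$v_i=\operatorname{ch}V_i,\qquad w_i=\sum_a\operatorname{ch}U_{a,i}-e\operatorname{ch}V_i .$$
To a subobject $W\subset V$ we assign the type of $(W;W\cap U_1,\dots,W\cap U_N;e)$, and we define $\nu(W)$ by means of (1.1). The configuration is *semistable* if $\nu(W)\le0$ for all $W$. Its subobjects *form $k$ filtrations* if the list can be divided into $k$ lists, each totally ordered by inclusion.

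### 1.3. Higgs fields and connections

Let $f:Y\to C$ be a surjective morphism from a smooth complex projective variety to a smooth curve, and let $B$ be a vector bundle on $C$. Let $\mathbb K\supset\mathbb C$ be an algebraically closed field, and let $E$ be a $Q$-sheaf on $Y_{\mathbb K}$.

**Definition 1.4.** A *$B$-connection* on $E$ assigns to each section $b$ of $B$ over an open set $U\subset C$ an additive endomorphism $\nabla_b$ of $E$ over $f^{-1}(U)_{\mathbb K}$. The assignment is $\mathcal O_C$-linear and compatible with restriction, and satisfies:

1. $\nabla_b$ preserves each $E_i$ and commutes with the arrows;
2. $\nabla_b(h\sigma)=h\nabla_b\sigma+\partial_b(h)\sigma$, for a derivation $\partial_b$ of the structure sheaf which need not be $\mathbb K$-linear;
3. each commutator $[\nabla_b,\nabla_{b'}]$ is of the form $\nabla_{b''}$.

If the operators are $\mathcal O$-linear and commute, we speak of a *$B$-Higgs field* and write $\theta_b$. It is *nilpotent* if all sufficiently long products of the $\theta_b$ vanish.

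## 2. Equivariant degenerations and semistable reduction

### 2.1. Elementary modifications

Let $\mathcal Y\to\mathbb A^1=\operatorname{Spec}\mathbb K[\lambda]$ be flat and projective. Suppose that the standard action of $\mathbb G_m$ lifts to $\mathcal Y$ and to a relatively ample line bundle. Suppose also that the fibre $Y_0$ is integral and Cohen–Macaulay.

A *model* is an equivariant $Q$-sheaf $\mathcal E$ on $\mathcal Y$ such that $\lambda$ is injective on $\mathcal E$ and the special fibre $\mathcal E/\lambda\mathcal E$ is non-zero and torsion-free. A model is flat over $\mathbb A^1$.

We allow $\mathcal E$ to carry *operators*. These are homogeneous additive endomorphisms $D$, defined over invariant open sets, which preserve each $\mathcal E_i$, commute with $\lambda$ and the arrows, and satisfy $D(h\sigma)-hD\sigma\in\lambda\,\mathcal O_{\mathcal Y}\,\sigma$.

A *modification* of $\mathcal E$ is a model $\mathcal E'\subset\mathcal E$ which is preserved by the operators and equals $\mathcal E$ away from $Y_0$. The operators act linearly on its special fibre. By flatness, the ranks and Hilbert polynomials of that fibre do not depend on the modification.

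**Lemma 2.1.** *Either some modification of $\mathcal E$ has special fibre semistable with respect to the operators, or there are modifications $\mathcal E^0\supset\mathcal E^1\supset\cdots$ such that*

* (a) *$\mathcal E^k=\mathcal E^l+\lambda^k\mathcal E^0$ for $k\le l$;*
* (b) *$\mathcal E^0/\mathcal E^k$ is flat over $\mathbb K[\lambda]/(\lambda^k)$;*
* (c) *$\nu(\mathcal E^1/\lambda\mathcal E^0)>0$.*

*Proof.* We follow [9, 2.B.1]. Write $\nu_q$ for the function $\nu$ defined with $q$ in place of $j$. Then $\nu_n=0$. We descend from $q=n-1$ to $q=j$, assuming that the special fibre of a modification $\mathcal E^0$ is semistable for $\nu_{q+1}$.

Given $\mathcal E^k$, apply Lemma 1.2 to its special fibre and to $\nu_q$. Let $W_k$ be the resulting subobject, $G_k$ the quotient, and $M_k=\nu_q(W_k)$. By uniqueness $W_k$ is equivariant. Put $\mathcal E^{k+1}=\ker(\mathcal E^k\to G_k)$. There is an exact sequence
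$$0\longrightarrow G_k\xrightarrow{\ \lambda\ }\mathcal E^{k+1}/\lambda\mathcal E^{k+1}\longrightarrow W_k\longrightarrow0,$$
compatible with the operators, so $\mathcal E^{k+1}$ is a modification. An invariant subobject $W$ of the middle term satisfies
$$\nu_q(W)=\nu_q(W\cap G_k)+\nu_q(\text{image of }W\text{ in }W_k)\le M_k,$$
with equality only if $W\cap G_k=0$.

Thus $0\le M_{k+1}\le M_k$. Since $M_0$ is a multiple of $m^q$, so is each $M_k$. The coefficients lie in finitely many cosets of $\frac1{n!}\mathbb Z$, so the sequence $M_k$ is eventually constant. If its final value is zero, the special fibre has become semistable for $\nu_q$, and we pass to the next value of $q$.

Suppose that the final value is positive. For large $k$ we have injections $W_{k+1}\to W_k$ and $G_k\to G_{k+1}$ with the same cokernel $Z_k$, and $\nu_q(Z_k)=0$. The ranks of the $W_k$ stabilize. After that $Z_k$ has rank zero, so $\deg P(Z_k)<q$, and $Z_k$ has codimension at least two. As $Y_0$ is Cohen–Macaulay, the $G_k$ then have the same dual. They form an increasing sequence inside their common double dual, and so they stabilize.

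After renumbering, multiplication by $\lambda$ is therefore an isomorphism $\mathcal E^k/\mathcal E^{k+1}\to\mathcal E^{k+1}/\mathcal E^{k+2}$ for all $k\ge0$. This gives (a), and it gives (b) by the local criterion for flatness. Finally $\nu_q(W_0)>0$ and $q\ge j$, which gives (c). ∎

### 2.2. From connections to Higgs fields

**Proposition 2.2.** *Let $E$ be a $Q$-sheaf on $Y_{\mathbb K}$ which is semistable with respect to a $B$-connection. Then $E$ has a finite increasing filtration by subobjects $F_d$, with $\nabla_bF_d\subset F_{d+1}$, such that $\operatorname{gr}E$ is torsion-free and semistable with respect to the induced nilpotent $B$-Higgs field.*

*Proof.* Apply Lemma 2.1 to $\mathcal Y=Y_{\mathbb K}\times\mathbb A^1$, the model $E[\lambda]$ and the operators $\lambda\nabla_b$. A modification has the form $\bigoplus F_d\lambda^d$ for a filtration with $\nabla_bF_d\subset F_{d+1}$, and its special fibre is $\operatorname{gr}E$. The induced operators are linear and have degree one. They commute, because $[\nabla_b,\nabla_{b'}]$ raises the filtration by only one step. It remains to exclude the second alternative of the lemma.

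In that case put $\mathcal W=\bigcap_k\mathcal E^k$. The module $\lambda^k\mathcal E^0$ vanishes in degrees less than $k$. By (a), the sequence $\mathcal E^k$ is therefore eventually constant in each degree, and $\mathcal E^k=\mathcal W+\lambda^k\mathcal E^0$.

Let $\mathcal G=\mathcal E^0/\mathcal W$. By (b), a homogeneous section of $\mathcal G$ killed by $\lambda$ lies in $\lambda^{k-1}\mathcal G$ for every $k$, so it is zero. Writing $\mathcal E^0=\bigoplus F_d\lambda^d$, we conclude that $\mathcal W=\bigoplus(W\cap F_d)\lambda^d$ for a $\nabla$-invariant subobject $W\subset E$. Moreover $\operatorname{gr}W=\mathcal E^1/\lambda\mathcal E^0$. By (c), $\nu(W)>0$, a contradiction. ∎

## 3. Universal extensions and removal of the Higgs field

### 3.1. Enlarging the Higgs field

Cover $C$ by two affine open sets $C'$ and $C''$. Choose sections $b_1,\dots,b_N$ of $B$ over $C'\cap C''$ representing a basis of $H^1(B)$. Glue
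$$B|_{C'}\oplus\bigoplus_a\mathcal O\varepsilon_a'\qquad\text{and}\qquad B|_{C''}\oplus\bigoplus_a\mathcal O\varepsilon''_a$$
by $\varepsilon_a''=\varepsilon_a'+b_a$. This gives the *universal extension*
$$0\to B\to B^+\to H^1(B)\otimes\mathcal O_C\to0 .$$
Its connecting homomorphism is onto, so
$$H^1(B)\longrightarrow H^1(B^+)\quad\text{is zero.}\tag{3.1}$$

**Proposition 3.1.** *Let $E$ be a $Q$-sheaf on $Y$, semistable with respect to a nilpotent $B$-Higgs field $\theta$. Then there is a $Q$-sheaf on $Y$ with the same Chern characters which is semistable with respect to a nilpotent $B^+$-Higgs field.*

*Proof.* Introduce variables $t_1,\dots,t_N$ and put
$$u=\exp\Big(\sum_at_a\theta_{b_a}\Big).$$
This is a polynomial in $t$ which commutes with $\theta$ and with the arrows. Glue the restrictions of $E[t]$ over $C'$ and $C''$ by means of $u$. We obtain a flat family $\widetilde E$ of $Q$-sheaves over $\mathbb A^N$, whose sections are the pairs $(\sigma',\sigma'')$ with $\sigma''=u\sigma'$. Its fibre at $t=0$ is $E$, and $\theta$ acts on it.

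Let $\mathbb K$ be an algebraic closure of $\mathbb C(t_1,\dots,t_N)$. The derivations $\partial_a=\partial/\partial t_a$ extend to commuting derivations of $\mathbb K$, and hence act on $E_{\mathbb K}=E\otimes_{\mathbb C}\mathbb K$. Since the $\theta_b$ commute,
$$\partial_a(u\sigma')=u\,(\partial_a\sigma'+\theta_{b_a}\sigma').$$
This is the gluing rule of $B^+$. We can therefore define a $B^+$-connection on $\widetilde E_{\mathbb K}$ as follows: $B$ acts by $\theta$, the section $\varepsilon'_a$ acts by $\partial_a$ on $\sigma'$, and $\varepsilon_a''$ acts by $\partial_a$ on $\sigma''$. All the resulting operators commute, because $\partial_a$ kills functions on $C$ and commutes with $\theta$.

We claim that $\widetilde E_{\mathbb K}$ is semistable with respect to this connection. An invariant subobject $\widetilde W$ gives $\theta$-invariant subobjects $W'$ and $W''$ of $E_{\mathbb K}$ over $C'$ and $C''$. On the overlap, $W''=uW'=W'$. They thus define a $\theta$-invariant subobject $W\subset E_{\mathbb K}$. Filter $W$ and $\widetilde W$ by the images of the powers of $\theta$. The graded pieces are isomorphic, since $u$ acts trivially on them. Hence $\nu(\widetilde W)=\nu(W)\le0$, using (F3).

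Proposition 2.2 now gives a filtration such that $\operatorname{gr}\widetilde E_{\mathbb K}$ is semistable with respect to a nilpotent $B^+$-Higgs field. The filtration and this Higgs field are defined over a finitely generated $\mathbb C[t]$-subalgebra of $\mathbb K$. After localizing this algebra, the graded pieces are flat over it. By (F3), the fibre at a general closed point is torsion-free and semistable with respect to its Higgs field. That fibre is the graded object of a filtration on a member of the family $\widetilde E$, so it has the Chern characters of $E$. ∎

### 3.2. Proof of Theorem B

Put $B_0=B$ and $B_{k+1}=B_k^+$. Propositions 2.2 and 3.1 give, for every $k$, a $Q$-sheaf $E^k$ with the given Chern characters which is semistable with respect to a $B_k$-Higgs field. We show that some $E^k$ is semistable without its Higgs field.

Since $B_k/B_0$ is an iterated extension of trivial bundles, we have:

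$(*)$ *If $T$ is a sheaf on $C$ with $H^0(T)=0$, a map $B_k\to T$ which vanishes on $B_0$ is zero.*

**Step 1. The sheaves $E^k$ form a bounded family.**

Choose a line bundle $L$ of negative degree on $C$ such that $B_0$ is a quotient of a direct sum of copies of $L$. Put $\kappa=-\deg f^*L$.

Consider a step $W$ of the ordinary slope Harder–Narasimhan filtration of the sheaf $\bigoplus_iE^k_i$. It is preserved by every endomorphism, so it is a subobject. The sheaf $f_*\mathcal Hom(W,E^k/W)$ has no sections. If $W$ is not invariant under the Higgs field, $(*)$ gives a non-zero map $W\otimes f^*L\to E^k/W$. In that case
$$\mu_{\min}(W)-\mu_{\max}(E^k/W)\le\kappa .$$

Now let $W$ be the first non-zero step which is invariant, possibly $E^k$ itself. Applying the inequality to the earlier steps gives
$$\mu_{\max}(E^k)\le\mu(W)+\kappa\operatorname{rk}E^k.$$
The inequality $\nu(W)\le0$ bounds $\mu(W)$ above independently of $k$. Boundedness follows from (F2).

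**Step 2. An upper bound.**

Suppose that no $E^k$ is semistable. Let $W^k\subset E^k$ be given by Lemma 1.2 with no operators, so that $\nu(W^k)>0$. Put
$$T_k=f_*\mathcal Hom_Q(W^k,E^k/W^k).$$
This is a vector bundle on $C$, since $E^k/W^k$ is torsion-free.

By Step 1 and (F1), the sheaves $W^k$ and $E^k/W^k$ form bounded families. In particular, all $W^k$ are quotients of one sheaf $\mathcal O_Y(-m)^{\oplus a}$. So $\operatorname{rk}T_k$ is at most $a$ times the dimension of the space of sections of $(E^k/W^k)(m)$ on a general fibre of $f$. In a bounded family this dimension is bounded, by flattening stratification and semicontinuity. Hence *$\operatorname{rk}T_k$ is bounded independently of $k$.*

We also have
$$H^0(T_k\otimes M)=0\qquad\text{for all }M\in\operatorname{Pic}^0(C).\tag{3.2}$$
Indeed, let $I$ be the image of a morphism $W^k\otimes f^*M^{-1}\to E^k/W^k$. Twisting by $f^*M$ does not change $\nu$, and $W^k$ maximizes $\nu$. So the kernel has $\nu\le\nu(W^k)$, that is, $\nu(I)\ge0$. By Lemma 1.2, $I=0$.

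**Step 3. A lower bound.**

Since $\nu(W^k)>0$, the subobject $W^k$ is not invariant under the Higgs field. The induced map $B_k\to T_k$ is therefore non-zero. For $l\le k$, let $J_l\subset T_k$ be the image of $B_l$. By $(*)$ and (3.2), $J_0\ne0$. We claim that
$$\operatorname{rk}J_0<\operatorname{rk}J_1<\dots<\operatorname{rk}J_k .$$

Suppose that $J_l$ and $J=J_{l+1}$ have the same rank. Then $B_l\to J$ has torsion cokernel, so $H^1(B_l)\to H^1(J)$ is onto. This map factors through $H^1(B_{l+1})$, so it is zero by (3.1). Hence $H^1(J)=0$.

Together with (3.2), this gives $\chi(J)=0$. Using (3.2) again,
$$H^0(J\otimes M)=H^1(J\otimes M)=0\qquad\text{for all }M\in\operatorname{Pic}^0(C).$$
As $C$ has positive genus, it embeds in its Jacobian, and this vanishing says that the Fourier–Mukai transform of $J$ is zero. The transform is an equivalence of derived categories [17], so $J=0$. This contradicts $J_0\neq0$ and proves the claim.

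Thus $\operatorname{rk}T_k\ge k+1$ for all $k$, contradicting Step 2. ∎

## 4. Dimensional reduction

### 4.1. From configurations on $X$ to sheaves on $X\times C$

**Proposition 4.1.** *If there is a semistable configuration on $X$ and $C$ has genus $g\ge1$, then there is a semistable $Q$-sheaf of the same type on $X\times C$. Its Chern characters can be taken to have no component in $H^*(X)\otimes H^1(C)$.*

*Proof.* Let $(V;U_1,\dots,U_N;e)$ be the configuration. Choose distinct points $c_0,\dots,c_N$ of $C$. Put $D=c_1+\dots+c_N$ and $M=\mathcal O_C((g-1-e)c_0)$, so that $\chi(M)=-e$. For a subobject $W\subset V$, define
$$E(W)=\ker\Big(W\boxtimes M(D)\longrightarrow\bigoplus_{a=1}^N\big(W/(W\cap U_a)\big)\boxtimes M(D)|_{c_a}\Big).$$
It contains $W\boxtimes M$, and the quotient is the sum of the sheaves $W\cap U_a$ placed on $X\times\{c_a\}$. So $E(W)$ has the type assigned to $W$ in Definition 1.3, and its Chern characters have no component in $H^*(X)\otimes H^1(C)$.

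Let $B$ be the line bundle of vector fields on $C$ vanishing at $c_0,\dots,c_N$. Differentiation along $C$ defines a $B$-connection on the torsion-free $Q$-sheaf $E(V)$. By Theorem B, it suffices to show that $E(V)$ is semistable with respect to this connection.

Let $\widetilde W\subset E(V)$ be an invariant subobject. Choose another point $c\in C$ with local coordinate $z$. Let $W$ be the image of $\widetilde W$ in $E(V)|_{X\times\{c\}}=V$. Over an affine open set of $X$, the completion of $\widetilde W$ along $X\times\{c\}$ is a closed submodule of $V[[z]]$ which is stable under $d/dz$. If it contains $\sigma$, it contains
$$\sigma(0)=\sum_k\frac{(-z)^k}{k!}\,\sigma^{(k)},$$
and hence every Taylor coefficient of $\sigma$. It therefore equals $W[[z]]$.

Since $X$ is proper, $\widetilde W$ and $E(W)$ then agree over a dense open subset of $C$. The quotient $E(V)/E(W)$ embeds in $(V/W)\boxtimes M(D)$, so it has no subsheaf supported over finitely many points of $C$. It follows that $\widetilde W\subset E(W)$, with the same ranks. Hence $\nu(\widetilde W)\le\nu(E(W))\le0$. ∎

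### 4.2. From sheaves on $X\times C$ to configurations on $X$

**Proposition 4.2.** *If there is a semistable $Q$-sheaf $E$ on $X\times C$, where $C$ is smooth of any genus, then there is a semistable configuration of the same type on $X$. Its subobjects can be taken to form three filtrations if $C$ has genus one, and two if $C=\mathbb P^1$.*

*Proof.* **Step 1. Degeneration of the curve.**

Let $A_k=H^0(C,\mathcal O(kc))$, and let $S=\{k\ge0: A_k\ne A_{k-1}\}$ be the Weierstrass semigroup at $c$. Put
$$R=\bigoplus_{k,l\ge0}A_{\min(k,l)}\,\lambda^ky^l,\qquad\mathcal C=\operatorname{Proj}R,$$
where the grading for Proj is the degree in $y$. The algebra $R$ is generated by $\lambda$, $y$, and one element of $A_k\lambda^ky^k$ for each generator $k$ of $S$. So $\mathcal C$ is flat and projective over $\mathbb A^1$. The degree in $\lambda$ defines an action of $\mathbb G_m$. Over $\lambda\ne0$ we have $\mathcal C=C\times\mathbb G_m$, with the action on the second factor.

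Taking leading coefficients at $c$ identifies $R/\lambda R$ with $\mathbb C[x^ky^l:k\in S,\ k\le l]$. The special fibre $\Gamma$ is therefore the integral curve with the two charts
$$\operatorname{Spec}\mathbb C[x^k:k\in S],\qquad\operatorname{Spec}\mathbb C[x^{-1}].$$
It is smooth away from $x=0$, and $x$ has weight one.

The closure $\Sigma$ of $\{c\}\times\mathbb G_m$ lies in $\{y=0\}$, so it is a section through the smooth point $x=\infty$. Thus $\Sigma$ is an invariant, relatively ample Cartier divisor. We polarize $\mathcal Y=X\times\mathcal C$ by $\mathcal O_X(1)\boxtimes\mathcal O(s\Sigma)$. The fibre $Y_0=X\times\Gamma$ is integral and Cohen–Macaulay. The total space $\mathcal Y$ is Cohen–Macaulay and smooth in codimension one, hence normal.

**Step 2. Degeneration of the sheaf.**

Let $\mathcal F$ be the direct image on $\mathcal Y$ of the constant family $E\boxtimes\mathcal O_{\mathbb G_m}$. In each $\mathcal F_i$ choose an equivariant coherent subsheaf which extends the constant family. The arrows generate a finite-dimensional subalgebra of $\operatorname{End}(\bigoplus E_i)$. Adding the images under this subalgebra, we obtain an equivariant coherent $Q$-sheaf $\mathcal E'\subset\mathcal F$.

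Let $\eta$ be the generic point of $Y_0$. Let $\mathcal E\subset\mathcal F$ consist of the sections whose germ at $\eta$ lies in $\mathcal E'_\eta$. Since $\mathcal Y$ is normal, $\mathcal E$ is contained in the double dual of $\mathcal E'$, so it is coherent. Moreover $\mathcal E/\lambda\mathcal E$ embeds in its generic stalk. Thus $\mathcal E$ is a model.

Apply Lemma 2.1 with no operators. Suppose that the second alternative holds, and consider the relative Quot scheme of quotient $Q$-sheaves of $\mathcal E^0$ with the Hilbert polynomials of $\mathcal E^0/\mathcal E^1$. It is projective over $\mathbb A^1$. By (b), it has a point over $\mathbb C[\lambda]/(\lambda^k)$ for every $k$, so it maps onto $\mathbb A^1$. By (c), a point over $\lambda=1$ gives a subobject of $E$ with $\nu>0$, which is impossible.

We may therefore assume that the special fibre $E^0$ of $\mathcal E$ is semistable. It has the type of $E$. Indeed, by flatness, the derived direct image of $\mathcal E_i(k\Sigma)$ on $X\times\mathbb A^1$ restricts at $\lambda=0$ and $\lambda=1$ to the derived direct images of the two fibres.

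**Step 3. The configuration.**

The $Q$-sheaf $E^0$ is equivariant and torsion-free. Over the open orbit of $\Gamma$ it is $V[x,x^{-1}]$, for a torsion-free $Q$-sheaf $V$ on $X$. Its sections over the two charts are graded submodules
$$\bigoplus_kF_kx^k\qquad\text{and}\qquad\bigoplus_kF'_kx^k .$$
Here $F_k$ and $F_k'$ are subobjects of $V$ with
$$F_k\subset F_{k+l}\quad(l\in S),\qquad F'_k\subset F'_{k-1}.$$
By coherence, and because $S$ contains all large integers, there is $k_0$ such that $(F_k,F_k')$ equals $(V,0)$ for $k>k_0$ and $(0,V)$ for $k<-k_0$.

For a subobject $W\subset V$, let $E^0_W\subset E^0$ consist of the sections which lie in $W[x,x^{-1}]$. The Čech complex computing $Rp_*E^0_W$ is
$$\bigoplus_k\Big[(W\cap F_k)\oplus(W\cap F'_k)\longrightarrow W\Big].$$
The summands with $|k|>k_0$ are acyclic. Twisting by the point $\infty$ shifts the index of $F'$ by one, which adds $\operatorname{ch}W$ to the Chern character of the complex.

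Let $U_1,\dots,U_N$ be the list of all $F_k$ and $F'_k$ with $|k|\le k_0$, and put $e=2k_0+1$. The computation shows that $E^0_W$ has the type assigned to $W$ by the configuration $(V;U_1,\dots,U_N;e)$. This configuration therefore has the type of $E$, and it is semistable because $E^0$ is.

In genus zero, $S=\{0,1,2,\dots\}$, so $F$ and $F'$ are two filtrations. In genus one, $S=\{0,2,3,\dots\}$, so $(F_{2k})$, $(F_{2k+1})$ and $(F_k')$ are three filtrations. ∎

### 4.3. Proof of Theorem A

Proposition 4.2 gives (1)$\Rightarrow$(3). Applied to an elliptic curve, it also gives (2)$\Rightarrow$(4). Proposition 4.1 gives (3)$\Rightarrow$(2) and the final assertion. The implications (2)$\Rightarrow$(1) and (4)$\Rightarrow$(3) are trivial. ∎

**Remark 4.3.** A type occurs on $X\times\mathbb P^1$ if and only if it is the type of a semistable configuration with two filtrations. One direction is Proposition 4.2. Conversely, two filtrations define an equivariant $Q$-sheaf $E^0$ as in Step 3, and we twist it by a line bundle on $\mathbb P^1$ to adjust $e$. The subobject of Lemma 1.2 is equivariant and saturated, so it has the form $E^0_W$. Hence $E^0$ is semistable.

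Bundles of rank two and odd degree on a curve show that two filtrations do not suffice in Theorem A. The corresponding configuration consists of three distinct lines in $\mathbb C^2$.

## 5. Vortex equations and applications

### 5.1. The quiver vortex equations

Let $C$ be a compact Riemann surface with a metric of area $2\pi$, and let $\tau\in\mathbb R^{Q_0}$. The *vortex equations* for Hermitian metrics on a holomorphic $Q$-bundle $E$ are
$$\sqrt{-1}\,\Lambda F_{E_i}+[\phi,\phi^*]_i=\tau_i\operatorname{id}_{E_i}.\tag{5.1}$$
Here $[\phi,\phi^*]_i$ is the sum of $\phi\phi^*$ over the arrows ending at $i$, minus the sum of $\phi^*\phi$ over the arrows starting at $i$.

If $E_i$ has rank $r_i$ and degree $d_i$, integration gives the constraint
$$\sum_id_i=\sum_i\tau_ir_i .\tag{5.2}$$
Given (5.2), the Hitchin–Kobayashi correspondence [1, 2] says that $E$ admits a solution if and only if it is polystable for $\delta_i=-\tau_i$.

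**Theorem 5.1.** *Let $C$ have positive genus. Some $Q$-bundle with ranks $r_i$ and degrees $d_i$ admits a solution of (5.1) if and only if there are a representation $(V,\phi)$ of $Q$ on Hermitian vector spaces $V_i$ of dimensions $r_i$, satisfying the relations, and self-adjoint operators $T_1,T_2,T_3\in\bigoplus_i\operatorname{End}V_i$ such that*
$$T_1+T_2+T_3+[\phi,\phi^*]=\tau,\qquad\operatorname{tr}\,(T_1+T_2+T_3)|_{V_i}=d_i.\tag{5.3}$$
*Here each $T_k$ is required to have integer eigenvalues, and for every $l$ the sum of its eigenspaces with eigenvalue at least $l$ is required to be a subrepresentation.*

*Proof.* Both conditions imply (5.2), so we assume it. By the Jordan–Hölder filtration, a polystable $Q$-bundle exists if and only if a semistable one does. Twisting by a line bundle of degree $g-1$ turns degrees into Euler characteristics. By Theorem A with $X$ a point, a solution therefore exists if and only if there is a semistable configuration of type $(r,d)$ with three filtrations. For configurations of this type,
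$$\nu(W)=\sum_a\dim(W\cap U_a)-\sum_i(e+\tau_i)\dim W_i.\tag{5.4}$$

Let $\pi_U$ denote the orthogonal projection onto $U$. The sums $T_1+T_2+T_3$ in the statement are exactly the operators $\sum_a\pi_{U_a}-e$ associated with such configurations. So (5.3) becomes
$$\sum_a\pi_{U_a}-e+[\phi,\phi^*]=\tau .\tag{5.5}$$
What remains is the usual Kempf–Ness argument; compare [10].

Suppose that (5.5) holds. For a subrepresentation $W$ we have
$$\operatorname{tr}(\pi_W\pi_{U_a})\ge\dim(W\cap U_a),\qquad\operatorname{tr}(\pi_W[\phi,\phi^*])=\|\pi_W\phi(1-\pi_W)\|^2\ge0 .$$
Multiplying (5.5) by $\pi_W$ and taking traces gives $\nu(W)\le0$.

Conversely, let the configuration be semistable. If $\nu(W)=0$ for some $0\ne W\ne V$, the induced configurations on $W$ and $V/W$ are semistable and their types add up to that of $V$. By induction on the dimension, we may thus assume that $\nu(W)<0$ for all such $W$.

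On the space of Hermitian metrics $h$ on the $V_i$, consider
$$\Psi(h)=\|\phi\|_h^2+\sum_a\log\det(h|_{U_a})-\sum_i(e+\tau_i)\log\det(h|_{V_i}).$$
This function is geodesically convex and invariant under overall scaling, and its critical points are the solutions of (5.5). Consider a geodesic ray $h\exp(tA)$ with $A$ not a scalar. Let $W_\mu$ be the sum of the eigenspaces of $A$ with eigenvalue at most $\mu$. If some $W_\mu$ is not a subrepresentation, $\Psi$ grows exponentially along the ray. Otherwise its asymptotic slope is $-\int\nu(W_\mu)\,d\mu>0$. So $\Psi$ is proper modulo scaling and attains its minimum. ∎

For fixed ranks, the criterion amounts to finitely many integer linear programs.

**Corollary 5.2.** *Fix $Q$, its relations and the ranks. There are finitely many pairs $(\Pi,\ell)$, each consisting of a rational polyhedral cone $\Pi\subset\mathbb R^M\times\mathbb R^{Q_0}$ and a homomorphism $\ell:\mathbb Z^M\to\mathbb Z^{Q_0}$, with the following property. On any curve of positive genus, (5.1) has a solution with degrees $d$ if and only if, for one of these pairs, $d=\ell(x)$ for some $x\in\mathbb Z^M$ with $(x,\tau)\in\Pi$.*

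*Proof.* Three filtrations have at most $3(1+\sum r_i)$ distinct members. Let $x$ consist of their multiplicities and the integer $e$. Then $d$ is linear in $x$. The multiplicities must be non-negative, and (5.4) must vanish on $V$ and be non-positive on all $W$. These conditions are homogeneous and linear in $(x,\tau)$. Their coefficients are dimensions of subspaces of $V$, so only finitely many systems occur. ∎

### 5.2. Holomorphic chains

Consider chains $E_q\to\dots\to E_0$ with positive ranks $r_i$ and degrees $d_i$ satisfying (5.2).

**Corollary 5.3.** *Let $C$ have positive genus, and let $\tau_0>\tau_1>\dots>\tau_q$. The chain vortex equations have a solution if and only if $d_i\le d_{i-1}$ whenever $r_i=r_{i-1}$, and the following inequalities hold for all $0\le k<l\le q$:*
$$\sum_{i\le k}(d_i-\tau_ir_i)\le0,$$
$$\sum_{i=k}^l\big(d_i-d_l-\tau_i(r_i-r_l)\big)\ge0\qquad\text{if }r_l<\min(r_k,\dots,r_{l-1}),$$
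$$\sum_{i=k}^l\big(d_i-d_k-\tau_i(r_i-r_k)\big)\le0\qquad\text{if }r_k<\min(r_{k+1},\dots,r_l).$$

*Proof.* These are conditions (C0)–(C3) of [5]. By [5, Theorem 3.2], they characterize the existence of semistable chains when $g\ge1$ and $\tau_{i-1}-\tau_i>2g-2$ for all $i$. Apply this with $g=1$. By Theorem 5.1, the answer is the same in every positive genus. ∎

For general $\tau$, no criterion which is invariant under scaling $(r,d)$ can hold.

**Example 5.4.** Let $q=3$, $\tau=(4,-2,2,-4)$, $r=(1,1,1,1)$ and $d=(2,-1,1,-2)$. The map $E_2\to E_1$ vanishes for degree reasons. So $E_3\to E_2$ is a subchain, and it has $\nu=1$. Thus there is no solution of type $(r,d)$.

There is, however, a solution of type $(2r,2d)$. Take the direct sum of the chain $\mathcal O=\mathcal O=\mathcal O=\mathcal O$ and a chain of line bundles of degrees $\tau_i$ with zero maps. Both summands are semistable with $\nu=0$.

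### 5.3. Products of curves and elliptic surfaces

Apply Theorem A to one factor at a time. On a product of curves $C_k$ of positive genus, with a product polarization, the classes $\operatorname{ch}(E)\operatorname{td}\in\bigotimes_kH^{\rm even}(C_k)$ of semistable sheaves are then the same as on a product of elliptic curves. For two factors this gives an explicit answer, which includes surfaces of general type.

**Corollary 5.5.** *Let $Y$ be a product of two curves of positive genus, with fibre classes $F_1,F_2$ and polarization $s_1F_1+s_2F_2$. Let $r>0$, $c_1\in\mathbb ZF_1+\mathbb ZF_2$ and $c_2\in\mathbb Z$. A slope semistable torsion-free sheaf with these invariants exists if and only if*
$$2rc_2-(r-1)c_1^2\ge0 .$$
*The same holds for Gieseker semistability if $s_1/s_2$ avoids a locally finite subset of $(0,\infty)$, depending on the invariants.*

*Proof.* Necessity is Bogomolov's inequality. For sufficiency, write
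$$\gamma=\operatorname{ch}\cdot\operatorname{td}(Y)=r+aF_1+bF_2+\chi[\mathrm{pt}].$$
Then $a,b,\chi$ are integers, and the inequality reads $ab-r\chi\ge0$. By Theorem A we may assume that $Y$ is a product of two non-isogenous elliptic curves, with Mukai vector $\gamma$. Taking direct sums, we may assume that $\gamma$ is primitive.

If $ab=r\chi$, then $\gamma$ is the class of an exterior product of two stable bundles, which is slope stable. If $ab>r\chi$, Yoshioka's theorem [20, Theorem 0.1] gives a Gieseker stable sheaf for every polarization off a locally finite set of walls. A sheaf which is semistable in a chamber is slope semistable on the adjacent walls. ∎

Theorem B also applies to the Higgs sheaves of Vafa–Witten theory.

**Corollary 5.6.** *Let $f:Y\to C$ be a relatively minimal projective elliptic surface without multiple fibres, over a curve of positive genus. For any polarization, a Gieseker semistable Higgs sheaf $E\to E\otimes\omega_Y$ with given Chern character exists if and only if a Gieseker semistable sheaf with that Chern character exists.*

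*Proof.* By the canonical bundle formula, $\omega_Y=f^*L$ for a line bundle $L$ on $C$. Apply Theorem B with $B=L^{-1}$. For the converse, take the zero Higgs field. ∎
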